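\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\title{Monochromatic Sums and Geometric Progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that $\{x,y,x+y,x(y+1),\dots,x(y+1)^k\}$ is partition regular over $\N$ for every $k$, and hence so is $\{x,x+y-1,xy,xy^2,\dots,xy^k\}$. More generally, all finite sums of $m$ variables can be made monochromatic together with arbitrarily nested geometric progressions whose ratios are earlier elements of the pattern increased by one. The proof also works over the polynomials with nonnegative integer coefficients and zero constant term.
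\end{abstract}

\section{Introduction}

Call a pattern \emph{partition regular} over a set $S$ if every finite coloring of $S$ has a color class containing an instance of it. Two classical examples over $\N=\{1,2,\dots\}$ are the Schur triple $\{x,y,x+y\}$ and the geometric progression $\{x,xy,\dots,xy^k\}$. This paper is about finding both at once, with the same variable serving as the summand and determining the ratio.

For $k=1$ this is the sums and products problem of Hindman. Moreira \cite{moreira} showed that $\{x,x+y,xy\}$ is partition regular over $\N$. Alweiss \cite{alweissT} gave a proof with primitive recursive bounds, which works over the semi-ring $T$ of nonzero polynomials in $t$ with nonnegative integer coefficients and zero constant term. Bowen and Sabok \cite{bs} obtained $\{x,y,x+y,xy\}$ over $\Q$, and Alweiss \cite{alweissQ} obtained all finite sums and products over $\Q$. A recent preprint of OpenAI \cite{openai} proves Hindman's full conjecture over $\N$ using nilsequences.

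None of these theorems gives a geometric progression of length three. One may replace $xy$ in Moreira's theorem by a single higher power $xy^s$; see Richter and Tsinas \cite{rt} and the references there. Having two powers is a different matter, and Bowen and Sabok \cite[Question 6.2]{bs} asked about $\{x+y,xy,xy^2\}$ even over $\Q$. Bergelson's geoarithmetic progressions $\{b(a+id)^j\}$ \cite{bergelson} do have arbitrary length, but there the base point is never added to anything.

A second line of work concerns the shifted ratio $y+1$. Sahasrabudhe \cite{sahas} asked whether $\{x,y,x(y+1)\}$ is partition regular. Goswami \cite{goswami} showed that $\{x,y,xy,x(y+1)\}$ is, and Di Nasso, Luperi Baglini, Mennuni, Ragosta and Vegnuti \cite{dlmrv} found an infinitary extension. Barrett, Lupini and Moreira \cite{blm} gave a version of Moreira's theorem for polynomials vanishing at $1$. In these results too, the ratio appears only to the first power.

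We show that with the shifted ratio, sums can be combined with geometric progressions of every length, in any number of variables. Throughout, $R$ denotes either $\N$ or $T$. We write $[m]=\{1,\dots,m\}$ and $y_I=\sum_{i\in I}y_i$, and $I<J$ means $\max I<\min J$.

\begin{definition}\label{def:chain}
Let $y_1,\dots,y_m\in R$ and $L\ge1$. A sequence $p_1,\dots,p_s$ is an \emph{$L$-chain over $y_1,\dots,y_m$} if there are nonempty subsets $I_1<\dots<I_s$ of $[m]$, called its \emph{blocks}, and integers $a(i,r)\in[-L,L]$ such that
$$p_q=\sum_{i\in I_q}y_i\prod_{r<q}(1+p_r)^{a(i,r)}\qquad(1\le q\le s).$$
\end{definition}

For $I<J$ and exponents in $[-L,L]$, the terms of $L$-chains include
$$y_J,\qquad y_J(1+y_I)^a,\qquad y_2+y_3(1+y_1)^a,\qquad y_3(1+y_1)^a\bigl(1+y_2(1+y_1)^b\bigr)^c.$$

\begin{theorem}\label{thm:main}
For all $m,L\ge1$ and every finite coloring of $R$, there are $y_1,\dots,y_m\in R$ such that all terms of all $L$-chains over $y_1,\dots,y_m$ lie in $R$ and have the same color.
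\end{theorem}

Taking $m=2$, $x=y_2$, and $y=y_1$ or $y=y_1+1$ gives the following.

\begin{corollary}\label{cor:main}
For every $k$, the pattern
$$\{x,\ y,\ x+y,\ x(y+1),\ x(y+1)^2,\ \dots,\ x(y+1)^k\}$$
is partition regular over $\N$. In particular, every finite coloring of $\N$ has a monochromatic
$$\{x,\ x+y-1,\ xy,\ xy^2,\ \dots,\ xy^k\}\qquad\text{with } y\ge2.$$
\end{corollary}

To our knowledge this is new for every $k\ge2$, as is the partition regularity of the single equation $z=x(y+1)^2$. The shift $1$ cannot be replaced by any other nonzero integer (Lemma~\ref{lem:shift}). We do \emph{not} settle the case of shift $0$, that is, the question of Bowen and Sabok over $\N$. In Section~\ref{sec:discussion} we reduce that case to one recurrence statement. We also make no claim about bounds.

The proofs in \cite{moreira,alweissT,alweissQ} use additive recurrence to make the color of an element insensitive to added terms, and then apply a multiplicative pigeonhole or Ramsey argument. This order of steps makes no distinction between $x+y$ and $x+2y$, whereas $\{x+y,x+2y,xy,xy^2\}$ is not partition regular over $\N$ (Lemma~\ref{lem:twoshifts}). We therefore keep the two-step plan of \cite{alweissQ} but exchange the two operations. Multiplicative recurrence makes the color insensitive to the factors $(1+p_r)^a$, and an additive Ramsey theorem finishes the proof. There is a parallel with \cite{sahas}, where the multiplier $2^y$ plays the role of our $1+y$.

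The main new ingredient is Lemma~\ref{lem:key}. The numbers $1+z$ in which we are interested form a multiplicatively negligible set. Nevertheless, recurrence along $1+z$ holds for a set of $z$ that is multiplicatively \emph{large}, so the recurrence theorem can be applied again to $z$ itself.

Section~\ref{sec:three} states this lemma and shows how it is used with three variables. Section~\ref{sec:general} proves the lemma and Theorem~\ref{thm:main}. Section~\ref{sec:discussion} contains the negative results, a counterexample to a conjecture from \cite{alweissT}, and open problems.

\section{The three-variable case}\label{sec:three}

Let $G=\{a/b: a,b\in R\}$, so that $G=\Q_{>0}$ when $R=\N$. In both cases $G$ is a countable abelian group under multiplication. It contains $R$ and is closed under addition. We multiply elements of $G^k$ coordinatewise, and for $g\in G$ and $\alpha\in\Z^k$ we write $g^\alpha=(g^{\alpha_1},\dots,g^{\alpha_k})$. Intervals such as $[-L,L]$ consist of integers.

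A \emph{mean} on a set is a finitely additive probability measure defined on all of its subsets. Bounded functions can be integrated against a mean. Iterated integrals are always taken in the order written, and we never exchange them. A mean on $G^k$ is \emph{invariant} if it is unchanged under multiplication by every element of $G^k$. As in \cite{bergelson}, we call $B\subseteq R^k$ \emph{large} if $\lambda(B)>0$ for some invariant mean $\lambda$ on $G^k$. If a large set is split into finitely many parts, then one of the parts is large.

Every finite subset of $G$ has a dilate inside $R$, obtained by clearing denominators. So $G$ has a F\o lner sequence consisting of subsets of $R$. The limit of their uniform measures along a nonprincipal ultrafilter is an invariant mean $\mu$ on $G$ with $\mu(R)=1$. We fix this $\mu$. In particular, $R$ is large.

\begin{lemma}\label{lem:key}
Let $B\subseteq R^k$ be large and let $L\ge1$. Then
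$$B^\sharp=\bigl\{(z,b)\in R\times R^k:\ b\,(1+z)^\alpha\in B\text{ for all }\alpha\in[-L,L]^k\bigr\}$$
is a large subset of $R^{k+1}$.
\end{lemma}

This resembles the theorem of Furstenberg and Glasner \cite{fg} that a piecewise syndetic set contains a piecewise syndetic set of progressions. The difference is that here largeness is measured in $z$, and not in the ratio $1+z$.

Assume the lemma for the moment, and fix a coloring of $R$. Let $B_3\subseteq R$ be a large color class. Let $B_2\subseteq B_3^\sharp$ be a large set of pairs $(x_2,x_3)$ on which the color of $x_2$ is constant and the color of $x_2+x_3$ is constant. Choose $(u_1,u_2,u_3)\in B_2^\sharp$, put $d=1+u_1$, and let $|a|\le L$.

Both $(u_2,u_3)$ and $(u_2d^a,u_3d^a)$ lie in $B_2$. So multiplying $u_2$, $u_3$ or $u_2+u_3$ by $(1+u_1)^a$ does not change its color. Since $(u_2,u_3)\in B_3^\sharp$, multiplying $u_3$ by $(1+u_2)^a$ does not change its color either.

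The remaining ratio is $1+u_1+u_2$, and it needs no new argument. The pair $(u_2/d,\,u_3d^a)$ also lies in $B_2\subseteq B_3^\sharp$, so
$$u_3(1+u_1+u_2)^a=u_3d^a\Bigl(1+\frac{u_2}{d}\Bigr)^a\in B_3.$$
Thus $u_J(1+u_I)^a$ has the color of $u_J$ whenever $I<J$. With more variables the same holds, and Ramsey's theorem supplies adjacent intervals $I<J$ for which $u_I$, $u_J$ and $u_I+u_J$ share a color. This is Corollary~\ref{cor:main}.

\section{Partition Regularity of Sums and Progressions}\label{sec:general}

We quote two theorems. A \emph{combinatorial line} in $A^N$ is specified by a nonempty set $I\subseteq[N]$ and letters $w_i\in A$ for $i\notin I$. It consists of the words that have these letters outside $I$ and are constant on $I$.

\begin{theorem}[Density Hales--Jewett \cite{fk}]\label{thm:dhj}
For every finite set $A$ and $\varepsilon>0$ there is an $N$ such that every subset of $A^N$ with at least $\varepsilon|A|^N$ elements contains a combinatorial line.
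\end{theorem}

\begin{theorem}[Finite unions]\label{thm:fu}
For all $m$ and $r$ there is an $n$ with the following property. For every $r$-coloring of the nonempty subsets of $[n]$, there are nonempty $F_1<\dots<F_m$ all of whose nonempty unions have the same color.
\end{theorem}

The second statement follows by compactness from the finite unions form of Hindman's theorem \cite{hindman}.

For $z,z'\in G$ put $z\circ z'=z+z'+zz'$, so that $1+z\circ z'=(1+z)(1+z')$. This operation is associative and maps $R\times R$ into $R$. For means $\nu,\nu'$ on $G$, define a mean $\nu\circ\nu'$ by
$$\int f\,d(\nu\circ\nu')=\int\!\Bigl(\int f(z\circ z')\,d\nu'(z')\Bigr)d\nu(z).$$
Dilations are not automorphisms of $\circ$. Even so, we have the following.

\begin{lemma}\label{lem:conv}
If $\nu$ and $\nu'$ are invariant means on $G$ with $\nu(R)=\nu'(R)=1$, then $\nu\circ\nu'$ is invariant and gives $R$ mass $1$.
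\end{lemma}

\begin{proof}
The second claim holds because $R\circ R\subseteq R$. For the first, fix a bounded $f$ and an element $z\in G$. As $\nu'$ is invariant, we may substitute $z'=\frac{z}{1+z}\,v$ in the inner integral, which gives
$$\int f\bigl(z+(1+z)z'\bigr)\,d\nu'(z')=\int f\bigl(z(1+v)\bigr)\,d\nu'(v)=:F(z).$$
Replacing $f(x)$ by $f(gx)$ therefore replaces $F(z)$ by $F(gz)$. This does not change $\int F\,d\nu$, since $\nu$ is invariant.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Let $\lambda$ be an invariant mean on $G^k$ with $\delta=\lambda(B)>0$, and let $A=[-L,L]^k$. For $z\in G$ put
$$Q_z=\{b\in G^k:\ b(1+z)^\alpha\in B\text{ for all }\alpha\in A\},\qquad \varphi(z)=\lambda(Q_z).$$
Since $0\in A$, we have $Q_z\subseteq B\subseteq R^k$. Take $N$ from Theorem~\ref{thm:dhj} with $\varepsilon=\delta/2$, and put $\eta=\frac{\delta}{2}(|A|+1)^{-N}$.

For $z_1,\dots,z_N\in G$ and nonempty $I\subseteq[N]$, let $z(I)$ be the $\circ$-product of the $z_i$ with $i\in I$. Thus $1+z(I)=\prod_{i\in I}(1+z_i)$. We claim that
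\begin{equation}\label{eq:uniform}
\sum_{\emptyset\ne I\subseteq[N]}\varphi(z(I))\ge\eta\qquad\text{for all }z_1,\dots,z_N\in G.
\end{equation}
This is the usual deduction of uniform recurrence from Theorem~\ref{thm:dhj}. For $b\in G^k$ let
$$W_b=\Bigl\{w\in A^N:\ b\prod_{i=1}^N(1+z_i)^{w_i}\in B\Bigr\}.$$
By invariance, each fixed word lies in $W_b$ for a set of $b$ of measure $\delta$. So the density of $W_b$ in $A^N$ has average $\delta$, and it is at least $\delta/2$ for a set of $b$ of measure at least $\delta/2$. For each such $b$, the set $W_b$ contains a combinatorial line.

There are fewer than $(|A|+1)^N$ lines. Hence one line, given by $I$ and $(w_i)_{i\notin I}$, is contained in $W_b$ for a set of $b$ of measure at least $\eta$. For these $b$ we have $b\prod_{i\notin I}(1+z_i)^{w_i}\in Q_{z(I)}$. By invariance $\varphi(z(I))\ge\eta$, which proves \eqref{eq:uniform}.

Let $\mu_1=\mu$ and $\mu_{q+1}=\mu\circ\mu_q$. By Lemma~\ref{lem:conv}, every $\mu_q$ is invariant and satisfies $\mu_q(R)=1$. Integrate \eqref{eq:uniform} against $\mu$ in each variable, with $z_N$ innermost and $z_1$ outermost. The term indexed by $I$ does not involve the variables outside $I$, so its integral is $\int\varphi\,d\mu_{|I|}$. Hence $\int\varphi\,d\mu_q>0$ for some $q$.

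Finally, define a mean on $G\times G^k$ by
$$\Lambda(E)=\int\lambda\bigl(\{b:(z,b)\in E\}\bigr)\,d\mu_q(z).$$
It is invariant because $\lambda$ and $\mu_q$ are. Since $\mu_q(R)=1$, we get $\Lambda(B^\sharp)=\int\varphi\,d\mu_q>0$.
\end{proof}

We now iterate the lemma to make colors independent of the exponents.

\begin{lemma}\label{lem:insensitive}
For all $n,L\ge1$ and every finite coloring $c$ of $R$, there are $u_1,\dots,u_n\in R$ with the following property. If $p_1,\dots,p_s$ is an $L$-chain over $u_1,\dots,u_n$ with last block $I_s$, then $p_s\in R$ and $c(p_s)=c(u_{I_s})$.
\end{lemma}

\begin{proof}
We choose large sets $B_n,B_{n-1},\dots,B_1$, in this order. The set $B_j\subseteq R^{n-j+1}$ consists of tuples $(x_j,\dots,x_n)$, and we require:
\begin{enumerate}
\item[(a)] for each nonempty $J\subseteq[j,n]$, the color $c(x_J)$ is constant on $B_j$;
\item[(b)] if $j<n$, then $B_j\subseteq B_{j+1}^\sharp$.
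\end{enumerate}
Let $B_n$ be a large color class. Given $B_{j+1}$, the set $B_{j+1}^\sharp$ is large by Lemma~\ref{lem:key}. Split it into finitely many parts according to the colors of all the sums $x_J$, and let $B_j$ be a large part.

Choose any $(u_1,\dots,u_n)\in B_1$, and write $\tau_j=(u_j,\dots,u_n)$.

\medskip
\noindent\emph{Claim.} Let $0\le j<n$, and let $p_1,\dots,p_s$ be a possibly empty $L$-chain over $u_1,\dots,u_n$ whose blocks lie in $[j]$. Then for all $\alpha_1,\dots,\alpha_s\in[-L,L]^{n-j}$,
$$\tau_{j+1}\prod_{r=1}^s(1+p_r)^{\alpha_r}\in B_{j+1}.$$

We use induction on $j$. For $j=0$ the chain is empty and $\tau_1\in B_1$. Now let $j\ge1$.

Suppose first that no block contains $j$. Apply the claim for $j-1$ to the same chain, with exponent vectors $(0,\alpha_r)$. This gives
$$\Bigl(u_j,\ \tau_{j+1}\prod_{r=1}^s(1+p_r)^{\alpha_r}\Bigr)\in B_j.$$
Now use (b), with $\alpha=0$ in the definition of $B_{j+1}^\sharp$.

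Otherwise $j$ is the largest element of the last block $I_s$. Write
$$p_s=p'+u_jM,\qquad M=\prod_{r<s}(1+p_r)^{a(j,r)},\qquad d=1+p',$$
where $p'$ is the contribution of the indices in $I_s\setminus\{j\}$. If $I_s\ne\{j\}$, then $p_1,\dots,p_{s-1},p'$ is an $L$-chain with blocks in $[j-1]$. Apply the claim for $j-1$ to it, using the exponent vector $(a(j,r),\alpha_r)$ for $p_r$ and $(-1,\alpha_s)$ for $p'$. If $I_s=\{j\}$, then $d=1$, and we do the same with the chain $p_1,\dots,p_{s-1}$. In both cases,
$$\Bigl(\frac{u_jM}{d},\ \ \tau_{j+1}\,d^{\alpha_s}\prod_{r<s}(1+p_r)^{\alpha_r}\Bigr)\in B_j.$$
By (b), the second component lies in $B_{j+1}$ after it is multiplied by $(1+u_jM/d)^{\alpha_s}$. Since
$$d\Bigl(1+\frac{u_jM}{d}\Bigr)=1+p_s,$$
this proves the claim.

\medskip
Now let $p_1,\dots,p_s$ be any $L$-chain, and put $j=\min I_s-1$. For $r<s$, define $\alpha_r\in[-L,L]^{n-j}$ to have entry $a(i,r)$ at each $i\in I_s$ and entry $0$ at the other indices of $[j+1,n]$. The blocks of $p_1,\dots,p_{s-1}$ lie in $[j]$, so the claim gives
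$$x=\tau_{j+1}\prod_{r<s}(1+p_r)^{\alpha_r}\in B_{j+1}.$$
By Definition~\ref{def:chain} we have $p_s=x_{I_s}$, so $p_s\in R$. The claim for the empty chain gives $\tau_{j+1}\in B_{j+1}$. Hence $c(p_s)=c(u_{I_s})$ by (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $c$ be a coloring with $r$ colors. Take $n$ from Theorem~\ref{thm:fu}, and then $u_1,\dots,u_n$ from Lemma~\ref{lem:insensitive}. Color each nonempty $I\subseteq[n]$ by $c(u_I)$. Choose $F_1<\dots<F_m$ whose nonempty unions all have the same color, say red, and put $y_i=u_{F_i}$.

An $L$-chain over $y_1,\dots,y_m$ with blocks $I_q$ is also an $L$-chain over $u_1,\dots,u_n$ with blocks $\bigcup_{i\in I_q}F_i$: give every index in $F_i$ the exponents of $i$. Each term of a chain is the last term of an initial segment, and initial segments are chains. By Lemma~\ref{lem:insensitive}, every term lies in $R$ and is red.
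\end{proof}

\section{Discussion and Open Problems}\label{sec:discussion}

We begin with two limits on how far Corollary~\ref{cor:main} can be extended. For a prime $p$, let $v_p(n)$ be the $p$-adic valuation of $n$ and let $\ell_p(n)\in(\Z/p\Z)^\times$ be its last nonzero digit in base $p$. The map $\ell_p$ is multiplicative.

\begin{lemma}\label{lem:shift}
If $b$ is an integer other than $0$ and $1$, then $\{x,y,x+y,x(y+b)\}$ is not partition regular over $\N$.
\end{lemma}

\begin{proof}
Take a prime $p\nmid b(b-1)$, and color $n$ by the pair $(n\bmod p,\ \ell_p(n))$. If $x$ and $x+y$ have the same color, then $p\mid y$. So $\ell_p(x(y+b))=b\,\ell_p(x)\ne\ell_p(x)$.
\end{proof}

The main theorem of \cite{alweissT} allows any finite family of terms $x+P(y)$, with $P$ having nonnegative coefficients and zero constant term, alongside $xy$. This is no longer possible once $xy^2$ is present.

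\begin{lemma}\label{lem:twoshifts}
The pattern $\{x+y,x+2y,xy,xy^2\}$ is not partition regular over $\N$.
\end{lemma}

\begin{proof}
Write $v=v_3$ and $\ell=\ell_3$. For $e\ge1$ let $f(e)=\lfloor\log_{3/2}e\rfloor\bmod3$, and let $f(0)$ be a fourth symbol. Color $n$ by $(\ell(n),f(v(n)))$.

If $v(x)>v(y)$, then $\ell(x+2y)=2\ell(y)\ne\ell(y)=\ell(x+y)$.

If $v(x)\le v(y)$ and $v(y)\ge1$, then $v(xy^2)/v(xy)$ lies between $3/2$ and $2$. So the values of $\lfloor\log_{3/2}(\cdot)\rfloor$ at $v(xy^2)$ and $v(xy)$ differ by $1$ or $2$, and $xy$ and $xy^2$ have different colors.

If $v(x)=v(y)=0$, then exactly one of $x+y$ and $x+2y$ is divisible by $3$, so these two have different colors.
\end{proof}

Theorem~\ref{thm:main} holds over both $T$ and $\N$. Alweiss \cite[Conjecture 4.4]{alweissT} conjectured that every polynomial pattern that is partition regular over $\N$ is partition regular over $T$. Shifted factors give a simple counterexample.

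\begin{lemma}
The pattern $\{xy(y+1),\ xy(y+2)\}$ is partition regular over $\N$ but not over $T$.
\end{lemma}

\begin{proof}
For $x,y\in T$, the lowest nonzero coefficient of $xy(y+2)$ is twice that of $xy(y+1)$. So we can separate them by coloring a polynomial with the parity of $v_2$ of its lowest nonzero coefficient.

Over $\N$ we use sets of the kind introduced by Heath-Brown \cite{hb}. Call a finite set $A\subset\N$ \emph{special} if $a/(a'-a)$ is an integer greater than $1$ for all $a<a'$ in $A$. Suppose $A$ is special and $K$ is twice the product of its elements and their positive differences. Then $\{K\}\cup(K+A)$ is special. So there are special sets of every size.

Given an $r$-coloring, take a special set $A$ of size $r+1$. Let $Y$ be the product of the positive integers $a/(a'-a)-1$ over all $a<a'$ in $A$. Some pair $Ya<Ya'$ is monochromatic. Put $y=a/(a'-a)-1$ and $x=Y(a'-a)/y$. Then $xy(y+1)=Ya$ and $xy(y+2)=Ya'$.
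\end{proof}

This example relies on $y+1$ and $y+2$ having different lowest terms in $T$. It would be interesting to know whether a natural class of patterns satisfies the conjecture.

The main problem we leave open is to remove the shift.

\begin{conjecture}\label{conj:unshifted}
Over $\N$, Theorem~\ref{thm:main} remains true when $1+p_r$ is replaced by $p_r$ in Definition~\ref{def:chain}. In particular, $\{x,y,x+y,xy,\dots,xy^k\}$ is partition regular over $\N$ for every $k$.
\end{conjecture}

This contains Hindman's conjecture. Our argument reduces it to a statement about multiplicative recurrence alone. Call $B\subseteq\N^k$ \emph{piecewise syndetic} if some union of finitely many dilates of $B$ by elements of $\Q_{>0}^k$ contains a dilate of every finite subset of $\Q_{>0}^k$.

\begin{conjecture}\label{conj:joint}
If $B\subseteq\N^k$ is piecewise syndetic and $L\ge1$, then so is the set of $(z,b)\in\N\times\N^k$ for which both $bz^\alpha$ and $b(1+z)^\alpha$ lie in $B$ for all $\alpha\in[-L,L]^k$.
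\end{conjecture}

\begin{lemma}
Conjecture~\ref{conj:joint} implies Conjecture~\ref{conj:unshifted}.
\end{lemma}

\begin{proof}
The set $\N$ is piecewise syndetic, and any finite partition of a piecewise syndetic set has a piecewise syndetic part. So we can build $B_n,\dots,B_1$ as in Lemma~\ref{lem:insensitive}, using piecewise syndetic sets in place of large sets and the set from Conjecture~\ref{conj:joint} in place of $B^\sharp$.

In the claim, replace every $1+p_r$ by $p_r$. Only the case $j\in I_s$ changes. If $I_s\ne\{j\}$, take $d=p'$ and use $p_s=d(1+u_jM/d)$ as before. If $I_s=\{j\}$, the induction gives a point of $B_j$ with first coordinate $z=u_jM=p_s$, and we multiply its other coordinates by $z^{\alpha_s}$. The rest of the proof is the same.
\end{proof}

One cannot replace ``piecewise syndetic'' by ``large'' in Conjecture~\ref{conj:joint}. Indeed, $b$, $bz$ and $b(1+z)$ form a Schur triple, while a large set can be sum-free. To see this, consider the sum-free sets $\{n:\ 1/3<\theta n\bmod1<2/3\}$. In any finite subset of $\N$ their density, averaged over $\theta\in[0,1]$, is $1/3$. By Fatou's lemma, one of them has positive upper density along a multiplicative F\o lner sequence in $\N$, and so it is large. Thus Conjecture~\ref{conj:joint} cannot follow from a density argument like the proof of Lemma~\ref{lem:key} alone.

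Finally, it would be good to have primitive recursive bounds in Theorem~\ref{thm:main}, as \cite{alweissT} has for $\{x,x+y,xy\}$.

\end{document}
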